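\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\cyc}{\sum\nolimits_{\mathrm{cyc}}}
\newcommand{\OP}{\mathbb{O}\mathrm{P}^2}

\begin{document}

\title[Property (T) for quaternionic manifolds]{Spectral gap and property (T) for\\ quaternionic manifolds of negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed quaternionic manifolds of dimension at least $8$ on which some compatible, volume preserving connection has a Ricci tensor with negative trace along every quaternionic line. We establish a sharp spectral gap for such manifolds and deduce that their fundamental groups have Kazhdan's property (T). This was known in the quaternion-K\"ahler case. We also show that the linear representations of these groups are integral, with finitely many characters in each dimension. The same conclusions hold for groups which divide a proper domain of the Cayley projective plane.
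\end{abstract}

\maketitle

\section{Introduction}

General references for quaternionic geometry are \cite{Sal86} and \cite{AM96}. Let $M$ be a connected manifold of dimension $4n$, with $n\ge2$. A \textit{quaternionic structure} on $M$ is a subbundle $Q\subset\operatorname{End}(TM)$ which is locally spanned by three anticommuting almost complex structures $I_1,I_2,I_3=I_1I_2$, and which is preserved by some torsion-free connection $\nabla$. Such a connection is not unique. We call it \textit{special} if it also preserves a positive density $d\nu$. Every smooth positive density is parallel for exactly one special connection. We write
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}
\qquad\text{and}\qquad
\Ric(X,Y)=\tr\,(Z\mapsto R(Z,X)Y).
\]
The Ricci tensor of a special connection is symmetric. The \textit{Hermitian part} of a symmetric bilinear form $B$ is
\[
B^Q(X,Y)=\tfrac14\Bigl\{B(X,Y)+\sum\nolimits_{j=1}^3B(I_jX,I_jY)\Bigr\},
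\]
and $B$ is \textit{Hermitian} if $B=B^Q$.

Let us say that $M$ is \textit{negative} if it carries a special connection such that
\begin{equation}\label{negative}
\Ric(X,X)+\sum\nolimits_{j=1}^3\Ric(I_jX,I_jX)<0
\qquad\forall\,X\in TM,\ X\ne0.
\end{equation}
In this case $M$ is equipped with the Riemannian metric and the measure
\begin{equation}\label{metric}
g=-\frac{\Ric^Q}{2(n+2)},
\qquad
d\mu=(\det g)^{1/4}\,d\nu,
\end{equation}
where determinants are computed relatively to $d\nu$. Denote by $\grad$ the gradient for $g$, by $\dv$ the divergence for $d\mu$, and let $L=\dv\grad$. If $\pi$ is a unitary representation of $\pi_1(M)$ on a Hilbert space $\mathcal H$, then $L$ acts on equivariant maps $\widetilde M\to\mathcal H$. We denote this operator by $L_\pi$.

The model examples are the quotients of the quaternionic hyperbolic space. The following statement gathers classical results of Kostant \cite{Kos69}, Corlette \cite{Cor90}, and Gromov and Schoen \cite{GS92}.

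\begin{theorem}\label{classical}
Let $M$ be a closed quaternionic hyperbolic manifold of dimension $4n\ge8$, with sectional curvature in $[-4,-1]$. Then $\pi_1(M)$ has property \textnormal{(T)}, its irreducible $p$-adic representations are bounded, and the $L^2$ spectrum of every infinite connected covering of $M$ is contained in $[8n,+\infty)$.
\end{theorem}

Bochner formulas were applied to such questions by Corlette \cite{Cor92}, by Mok, Siu and Yeung \cite{MSY93}, and by Pansu \cite{Pan98}. Reznikov \cite{Rez00} obtained property (T) without assuming that the space is locally symmetric.

\begin{theorem}\label{reznikov}
The fundamental group of a closed quaternion-K\"ahler manifold of dimension $4n\ge8$ and of negative scalar curvature has property \textnormal{(T)}.
\end{theorem}

These Bochner formulas rest on a reduction of the Riemannian holonomy, which provides a parallel tensor. The aim of this paper is to remove the holonomy assumption and to keep only the open condition \eqref{negative}. Under this condition, the metric $g$ need not be $\nabla$-parallel, its fundamental $4$-form need not be closed, and nothing is required of the remaining part $\Ric-\Ric^Q$ of the Ricci tensor.

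\begin{theorem}\label{gap}
Let $M$ be a closed negative quaternionic manifold of dimension $4n\ge8$. Then, for every unitary representation $\pi$ of $\pi_1(M)$,
\[
\operatorname{spec}(-L_\pi)\subset\{0\}\cup[4n,+\infty),
\]
and the kernel of $L_\pi$ consists of the invariant vectors of $\pi$. In particular, $\pi_1(M)$ has property \textnormal{(T)}, and the bottom of the $L^2$ spectrum of $-L$ is at least $4n$ on every infinite connected covering of $M$.
\end{theorem}

The formula behind Theorem \ref{gap} applies as well to harmonic maps into Euclidean buildings. This yields our second result.

\begin{theorem}\label{integral}
Let $M$ be as in Theorem \ref{gap}. For every representation $\rho:\pi_1(M)\to\mathrm{GL}(N,\mathbb C)$, the eigenvalues of all $\rho(\gamma)$ are algebraic integers. Moreover, for each $N$, there are only finitely many semisimple representations $\rho$ up to conjugation.
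\end{theorem}

Our last result concerns the Cayley projective plane $\OP$ and its collineation group $E_{6(-26)}$. A domain $\Omega\subset\OP$ is \textit{proper} if its closure misses some projective line. A subgroup $\Gamma$ of $E_{6(-26)}$ \textit{divides} $\Omega$ if it acts properly discontinuously and cocompactly on $\Omega$.

\begin{theorem}\label{cayley}
Every group $\Gamma$ which divides a proper domain of $\OP$ has property \textnormal{(T)} and satisfies the conclusions of Theorem \ref{integral}.
\end{theorem}

\begin{remark}
The constant $4n$ in Theorem \ref{gap} cannot be improved. In the setting of Theorem \ref{classical}, $g$ is twice the hyperbolic metric. The endpoint of Kostant's spherical complementary series, restricted to $\pi_1(M)$, then produces the eigenvalue $4n$. Flat tori show that the inequality \eqref{negative} has to be strict, and real hyperbolic $4$-manifolds show that the case $n=1$ has to be excluded.
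\end{remark}

\begin{remark}
In line with the rigidity conjecture of van Limbeek and Zimmer \cite{LZ19}, one expects the ball to be the only proper divisible domain in $\OP$. The quaternionic analog was proved by Zimmer \cite{Zim16} for domains with $C^1$ boundary. See \cite{Gal24,CG24} for other flag manifolds. Theorem \ref{cayley} falls short of this conjecture. It shows, without any assumption on $\partial\Omega$, that the usual sources of nonsymmetric divisible domains in real projective geometry have no Cayley counterpart. Indeed, the character of $\Gamma$ cannot be deformed, $\Gamma$ does not split as a nontrivial amalgam, and $\Gamma$ is not a Coxeter group.
\end{remark}

\begin{remark}
We know of no closed negative quaternionic manifold other than the locally symmetric ones, so Theorems \ref{gap} and \ref{integral} are best read as obstructions. Our formula is used only for targets which are flat near regular points, and we do not obtain Archimedean superrigidity.
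\end{remark}

\section{Spectral gap}\label{SectionGap}

Throughout this section and the next one, we write $k=4$, so that $\dim M=kn$. The value $k=8$ will occur in Section \ref{SectionCayley}. Given a smooth real function $u$, let
\[
Hu=(\nabla du)^Q
\qquad\text{and}\qquad
A_u=g^{-1}Hu .
\]
Thus $A_u$ is a $g$-symmetric endomorphism of $TM$. Everything will follow from two pointwise identities.

\begin{proposition}\label{formula}
For all smooth functions $u,v$ on an open subset of $M$, we have
\begin{equation}\label{trace}
Lv=\tr A_v
\end{equation}
and
\begin{equation}\label{bochner}
\dv\bigl(A_u\grad v-\tfrac1k(Lu)\grad v\bigr)
=\tr(A_uA_v)-\tfrac1k(Lu)(Lv)+(n-1)\langle du,dv\rangle .
\end{equation}
\end{proposition}

Notice that no derivative of $g$ appears on the right hand side of \eqref{bochner}. Moreover, the last term has the sign that \textit{positive} Ricci curvature would give in the classical Bochner formula.

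For the proof, let us call a Hermitian tensor field $h$ a \textit{Codazzi field} if, at every point, there exists a totally symmetric trilinear form $T$ such that
\[
\nabla_Xh=T(X,\cdot\,,\cdot)^Q\qquad\forall\,X .
\]

\begin{proof}
According to Lemma \ref{codazzi} below,
\[
h_t=g+t\,(Hu+ug)
\]
is a Codazzi field. Near a given point, it is positive definite for $t$ small. According to Lemma \ref{cofactor} below, the tensor $S_t=(\det h_t)^{1/k}h_t^{-1}$ satisfies $\nabla_iS_t^{ij}=0$. As $h_t$ is Hermitian, the contraction of $S_t$ with a symmetric form depends only on the Hermitian part of this form. Hence
\begin{equation}\label{nonlinear}
\nabla_i\bigl(S_t^{ij}\,\partial_jv\bigr)=S_t^{ij}\,(Hv)_{ij}.
\end{equation}
The left hand side is a divergence with respect to $d\nu$, because $\nabla$ is torsion-free and preserves $d\nu$. After division by $(\det g)^{1/k}$, \eqref{nonlinear} becomes
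\begin{equation}\label{family}
\dv(P_t\grad v)=\tr(P_tA_v),
\qquad\text{where}\quad
P_t=\det(g^{-1}h_t)^{1/k}\,h_t^{-1}g .
\end{equation}
Since $P_0=\mathrm{Id}$, we get \eqref{trace}. Next,
\[
\tfrac{d}{dt}\big|_{t=0}P_t=\bigl(\tfrac1kLu+(n-1)u\bigr)\mathrm{Id}-A_u .
\]
We obtain \eqref{bochner} by differentiating \eqref{family} at $t=0$ and by using
\[
\dv(u\grad v)=uLv+\langle du,dv\rangle .\qedhere
\]
\end{proof}

The first lemma is a variant of the familiar fact that the cofactor matrix of a Hessian is divergence free.

\begin{lemma}\label{cofactor}
If $h$ is a positive definite Codazzi field, then $S=(\det h)^{1/k}h^{-1}$ satisfies $\nabla_iS^{ij}=0$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{divS}
\nabla_iS^{ij}=(\det h)^{1/k}\bigl\{\tfrac1k\,h^{ij}h^{lm}\nabla_ih_{lm}-h^{il}h^{mj}\nabla_ih_{lm}\bigr\}.
\end{equation}
At a given point, the right hand side depends linearly on $T$. Symmetric trilinear forms are spanned by cubes, so we may assume that $T=\xi\otimes\xi\otimes\xi$ for some covector $\xi$. Then $\nabla h=\xi\otimes(\xi\otimes\xi)^Q$, with
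\begin{equation}\label{rankone}
(\xi\otimes\xi)^Q=\tfrac1k\sum\nolimits_{a=0}^{k-1}\xi_a\otimes\xi_a .
\end{equation}
Here $\xi_0=\xi$ and $\xi_a=\xi\circ I_a$ for $a\ge1$. These covectors are pairwise orthogonal and have the same length with respect to $h$. Therefore each of the two terms between braces in \eqref{divS} equals $\frac1k|\xi|_h^2\,(h^{-1}\xi)^j$, and they cancel.
\end{proof}

The operator $u\mapsto Hu+ug$ is the Baston operator, written in the trivialization given by $d\nu$. The second lemma is essentially the statement that Baston's sequence is a complex, see \cite{Bas92} and \cite{Ale12}. In Alesker's terminology, \eqref{negative} provides a strictly plurisubharmonic section. We include a direct proof, as the constant in \eqref{metric} and its sign are essential here.

\begin{lemma}\label{codazzi}
For every smooth function $u$, the tensor $Hu+ug$ is a Codazzi field. In particular, so is $g$.
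\end{lemma}

\begin{proof}
Locally $T_{\mathbb C}M=\mathsf E\otimes\mathsf H$, where $\mathsf E$ has rank $2n$ and $\mathsf H$ has rank $2$. The connection $\nabla$ is induced by a connection on $\mathsf E$ and by a connection on $\mathsf H$ which preserves an area form $\varepsilon$. The curvature splits as $R=R^{\mathsf E}\otimes1+1\otimes R^{\mathsf H}$. Both terms are trace free, since $\nabla$ is special.

Given a basis $(\alpha,\beta)$ of $\mathsf H$ with $\varepsilon(\alpha,\beta)=1$, write $a_0=a\otimes\alpha$ and $a_1=a\otimes\beta$ for $a\in\mathsf E$. The Hermitian forms make up the summand $\Lambda^2\mathsf E^*\otimes\Lambda^2\mathsf H^*$ of $S^2(\mathsf E^*\otimes\mathsf H^*)$, and
\[
B^Q(a_0,b_1)=\tfrac12\bigl\{B(a_0,b_1)-B(b_0,a_1)\bigr\}.
\]
Below, $\sum_{\mathrm{cyc}}$ denotes the sum over the cyclic permutations of $a,b,c$.

\smallskip
\noindent\textit{Step 1: a criterion.} We claim that a Hermitian field $h$ is a Codazzi field as soon as
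\begin{equation}\label{criterion}
\cyc(\nabla_{c_0}h)(a_0,b_1)=0
\end{equation}
for all $a,b,c$ and all bases $(\alpha,\beta)$. Indeed, $\nabla h$ belongs to $\mathsf H^*\otimes\mathsf E^*\otimes\Lambda^2\mathsf E^*$, and \eqref{criterion} describes the kernel of the alternation onto $\mathsf H^*\otimes\Lambda^3\mathsf E^*$. This kernel is irreducible under $\mathrm{GL}(\mathsf E)\times\mathrm{SL}(\mathsf H)$. The map which sends a symmetric trilinear form $T$ to $X\mapsto T(X,\cdot\,,\cdot)^Q$ is equivariant and nonzero, and it takes values in this kernel. Hence it is onto. Taking the real part of $T$ proves the claim.

\smallskip
\noindent\textit{Step 2: the curvature of $\mathsf H$.} Apply the first Bianchi identity to $a_0,b_0,c_0$. As $\mathsf E$ has rank at least $3$, its $\beta$-component shows that $R^{\mathsf H}(a_0,b_0)\alpha=\lambda(a,b)\alpha$ for some $2$-form $\lambda$. Its $\alpha$-component reads
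\begin{equation}\label{bianchi1}
\cyc\bigl\{R^{\mathsf E}(a_0,b_0)c+\lambda(a,b)c\bigr\}=0 .
\end{equation}
Let $m(a,b)$ be the coefficient of $\beta$ in $R^{\mathsf H}(a_0,b_1)\alpha$. The $\beta$-component of the first Bianchi identity for $a_0,b_0,c_1$ is
\begin{equation}\label{bianchi2}
R^{\mathsf E}(a_0,b_0)c-\lambda(a,b)c+m(b,c)a-m(a,c)b=0 .
\end{equation}
On the one hand, the trace of \eqref{bianchi2} with respect to $c$ gives
\[
m(a,b)-m(b,a)=-2n\lambda(a,b).
\]
On the other hand, the cyclic sum of \eqref{bianchi2}, combined with \eqref{bianchi1}, gives
\[
m(a,b)-m(b,a)=2\lambda(a,b).
\]
Hence $\lambda=0$.

Thus the trace free endomorphism $R^{\mathsf H}(a\otimes\alpha,b\otimes\alpha)$ kills $\alpha$, for every $\alpha\neq0$. It is therefore a multiple of $\varepsilon(\alpha,\cdot)\alpha$. The factor is a holomorphic function of $[\alpha]\in\mathbb P(\mathsf H)$, hence a constant. In other words, there exists $\omega\in\Lambda^2\mathsf E^*$ such that
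\begin{equation}\label{omega}
R^{\mathsf H}(a\otimes\alpha,b\otimes\alpha)=\omega(a,b)\,\varepsilon(\alpha,\cdot)\,\alpha
\qquad\forall\,\alpha\in\mathsf H .
\end{equation}
Together with \eqref{bianchi1}, this yields
\begin{equation}\label{cyclic}
\cyc R(a_0,b_0)c_1=\cyc\omega(a,b)\,c_0 .
\end{equation}

\smallskip
\noindent\textit{Step 3: the Ricci tensor.} Let $r(a,b)$ be the coefficient of $\beta$ in $R^{\mathsf H}(a_0,b_1)\beta$. By polarizing \eqref{omega} with respect to $\alpha$, we find
\[
r(a,b)-r(b,a)=\omega(a,b).
\]
Let us compute $\Ric(a_0,b_1)$ as the sum of the traces over $\mathsf E\otimes\alpha$ and over $\mathsf E\otimes\beta$. The $\alpha$-component of $R(e_0,a_0)b_1$ is $\omega(e,a)b$, whose trace with respect to $e$ is $-\omega(a,b)$. The $\beta$-component of
\[
R(e_1,a_0)b_1=-R(a_0,b_1)e_1-R(b_1,e_1)a_0
\]
is $-R^{\mathsf E}(a_0,b_1)e-r(a,b)e+\omega(b,e)a$, whose trace is $-2n\,r(a,b)-\omega(a,b)$. Therefore
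\[
\Ric(a_0,b_1)=-2\,\omega(a,b)-2n\,r(a,b)
\qquad\text{and}\qquad
\Ric^Q(a_0,b_1)=-(n+2)\,\omega(a,b).
\]
By \eqref{metric}, this means that $g(a_0,b_1)=\frac12\omega(a,b)$.

\smallskip
\noindent\textit{Step 4: conclusion.} In view of \eqref{omega}, the second Bianchi identity for $R^{\mathsf H}$, applied to $a_0,b_0,c_0$, amounts to $\sum_{\mathrm{cyc}}(\nabla_{c_0}\omega)(a,b)=0$. Hence $g$ satisfies \eqref{criterion}. Next, by the Ricci identity and \eqref{cyclic},
\begin{align*}
\cyc(\nabla_{c_0}Hu)(a_0,b_1)
&=\tfrac12\cyc\bigl\{\nabla^3u(a_0,b_0,c_1)-\nabla^3u(b_0,a_0,c_1)\bigr\}\\
&=-\tfrac12\cyc du\bigl(R(a_0,b_0)c_1\bigr)\\
&=-\cyc du(c_0)\,g(a_0,b_1).
\end{align*}
The last sum is exactly compensated by the contribution of $ug$. Thus $Hu+ug$ satisfies \eqref{criterion}.
\end{proof}

We can now establish the spectral gap, in the form $kn$ which will also serve for the Cayley plane.

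\begin{proof}[Proof of Theorem \ref{gap}]
Let $u:\widetilde M\to\mathcal H$ be smooth and equivariant. Apply \eqref{bochner}, with $v=u$, to the coordinates of $u$ in a real orthonormal basis of $\mathcal H$, and sum. The resulting identity does not depend on the basis, so it descends to $M$. By integrating it, we get
\[
\frac1k\int_M|Lu|^2\,d\mu=\int_M|A_u|^2\,d\mu+(n-1)\int_M|du|^2\,d\mu .
\]
Moreover $|A_u|^2\ge\frac1{kn}|Lu|^2$, by \eqref{trace} and the Cauchy--Schwarz inequality. As $n\ge2$, it follows that
\begin{equation}\label{quadratic}
\|L_\pi u\|^2\ge kn\,\langle-L_\pi u,u\rangle .
\end{equation}
The operator $-L_\pi$, defined by the Dirichlet form, is self-adjoint and nonnegative. The interior elliptic estimates for $L$, applied to each coordinate and summed, show that its domain is the Sobolev space $H^2$. Smooth equivariant maps are dense in this space. Thus \eqref{quadratic} holds on the whole domain, and the spectral theorem gives
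\[
\operatorname{spec}(-L_\pi)\subset\{0\}\cup[kn,+\infty).
\]
If $L_\pi u=0$, then $du=0$, so $u$ is a constant invariant vector. The converse is clear.

Assume now that $\pi$ has a sequence of almost invariant unit vectors $\xi_j$. Choose $\chi\in C_c^\infty(\widetilde M)$ such that $\sum_\gamma\chi(\gamma^{-1}x)=1$, and set
\[
u_j(x)=\sum\nolimits_{\gamma\in\pi_1(M)}\chi(\gamma^{-1}x)\,\pi(\gamma)\xi_j .
\]
These maps are equivariant, and $u_j-\xi_j\to0$ in the $C^1$ topology on compact sets. Hence $0$ belongs to the spectrum of $L_\pi$. Being isolated, it is an eigenvalue, and $\pi$ has a nonzero invariant vector. This is property (T).

Finally, let $\Gamma'$ be a subgroup of infinite index in $\pi_1(M)$. The operator $L$ on $L^2(\Gamma'\backslash\widetilde M)$ is unitarily equivalent to $L_\pi$, where $\pi$ is the representation on $\ell^2(\pi_1(M)/\Gamma')$. This representation has no nonzero invariant vector, and the last assertion follows.
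\end{proof}

\section{Integrality}\label{SectionIntegral}

In this section we apply \eqref{bochner} to maps into buildings, following the method of Gromov and Schoen. Let $d=kn$ be the dimension of $M$. If $d\mu=w\,d\mathrm{vol}_g$, then the metric $\hat g=w^{2/(d-2)}g$ has the Dirichlet form $\int|du|_g^2\,d\mu$. In particular, its harmonic functions are the solutions of $Lu=0$. Let $\hat\nabla$ be its Levi-Civita connection.

We need the following facts about an isometric action of $\pi_1(M)$ on a locally finite Euclidean building $\mathcal B$, with no fixed point at infinity.
\begin{itemize}
\item[(a)] There exists an equivariant Lipschitz harmonic map $u:(\widetilde M,\hat g)\to\mathcal B$, see \cite[Section 7]{GS92} and \cite[Section 2]{KS97}.
\item[(b)] Call a point \textit{regular} if it has a neighborhood which $u$ maps into an apartment. The set $\mathcal S$ of the remaining points is closed and has Hausdorff dimension at most $d-2$. On every small ball $U$, there exist Lipschitz functions $0\le\psi_j\le1$ which vanish near $\mathcal S$, tend to $1$ on $U\smallsetminus\mathcal S$, and satisfy
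\begin{equation}\label{cutoff}
\int_U|\hat\nabla du|\,|d\psi_j|\longrightarrow0 ,
\end{equation}
see \cite[Theorem 6.4]{GS92}.
\end{itemize}

\begin{proposition}\label{constant}
Every map $u$ as in \textnormal{(a)} is constant.
\end{proposition}

\begin{proof}
Near a regular point, let $u^1,\dots,u^\ell$ be the components of $u$ in orthonormal coordinates of an apartment. They satisfy $Lu^a=0$. The vector field
\[
Z=\sum\nolimits_aA_{u^a}\grad u^a
\]
does not depend on the choices made, so it is defined on the regular part of $M$. By \eqref{bochner},
\begin{equation}\label{divZ}
\dv Z=\sum\nolimits_a|A_{u^a}|^2+(n-1)|du|^2 .
\end{equation}
It is enough to show that $\int\dv Z\,d\mu=0$.

Let us first check that $\hat\nabla du$ is square integrable. On the regular set, the classical Bochner formula for $\hat g$ gives
\[
|\hat\nabla du|^2\le\tfrac12\hat\Delta|du|_{\hat g}^2+C ,
\]
because $du$ is bounded. Let $\eta\in C_c^\infty(U)$. Multiply this inequality by $\eta^2\psi_j$ and integrate by parts. We obtain
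\[
\int\eta^2\psi_j|\hat\nabla du|^2
\le C+C\int_U|\hat\nabla du|\,|d\psi_j|+C\int|\eta|\,\psi_j\,|\hat\nabla du| .
\]
The last term is absorbed by the left hand side, which is finite. The claim follows from \eqref{cutoff} and Fatou's lemma. In particular, $Z$ and $\dv Z$ are integrable.

Next, $A_v$ is a linear combination, with smooth coefficients, of $\hat\nabla dv$ and $dv$. Accordingly $Z=Z'+Z''$, where $|Z'|\le C|\hat\nabla du|$ and where $Z''$ depends linearly on $\sum_adu^a\otimes du^a$.

The field $Z''$ is bounded and its derivative is integrable on the regular set. As $\mathcal S$ is closed and has zero $(d-1)$-dimensional Hausdorff measure, $Z''$ belongs to $W^{1,1}(M)$. Thus $\int\dv Z''\,d\mu=0$.

It follows that $\dv Z'$ is integrable too. By dominated convergence and \eqref{cutoff},
\[
\int\dv(\eta Z')\,d\mu
=\lim_{j\to\infty}\int\psi_j\dv(\eta Z')\,d\mu
=-\lim_{j\to\infty}\int\eta\,d\psi_j(Z')\,d\mu=0 .
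\]
A partition of unity gives $\int\dv Z'\,d\mu=0$. Hence $du=0$ almost everywhere, by \eqref{divZ}, and the Lipschitz map $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Let $F$ be a finite extension of $\mathbb Q_p$ and let $\rho:\pi_1(M)\to\mathrm{GL}(N,F)$ be irreducible. Then $\pi_1(M)$ fixes no point at infinity of the building of $\mathrm{PGL}(N,F)$. By Proposition \ref{constant}, it fixes a point of this building. Moreover $\det\rho$ has finite image, since groups with property (T) have finite abelianization. Hence $\rho$ is bounded, and all its eigenvalues have absolute value $1$. The latter property extends to arbitrary representations over $F$, by passing to a composition series.

The rest of the argument is standard. Let $\rho$ be a complex representation and let $z$ be an eigenvalue of some $\rho(\gamma)$. The field generated by $z$ and by the matrix entries of $\rho$ is finitely generated. If $z$ were not an algebraic integer, this field would embed into a finite extension of some $\mathbb Q_p$ in such a way that $|z|>1$. This contradicts the previous paragraph.

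Consequently each function $\rho\mapsto\tr\rho(\gamma)$ takes only countably many values on the affine variety $\operatorname{Hom}(\pi_1(M),\mathrm{GL}(N,\mathbb C))$. It is therefore constant on each of the finitely many connected components. We conclude by recalling that a semisimple representation is determined, up to conjugation, by its character.
\end{proof}

\section{The Cayley plane}\label{SectionCayley}

The proofs of Theorems \ref{gap} and \ref{integral} use only the following data on a closed manifold of dimension $kn$: a metric $g$, a smooth measure $d\mu$, and a linear second order operator $u\mapsto A_u$ which takes values in $g$-symmetric endomorphisms, kills constants, and satisfies \eqref{trace} and \eqref{bochner}. In this section we construct such data on a proper domain $\Omega\subset\OP$, with
\[
k=8\qquad\text{and}\qquad n=2 .
\]

We begin with some standard facts, for which we refer to \cite{Bae02}, \cite{FK94} and \cite{Ale08}. Let $\mathcal C$ be the cone of positive semidefinite elements of rank one in the exceptional Jordan algebra, equipped with the trace pairing. Then $\OP=\mathcal C/\mathbb R_+^*$, and $G=E_{6(-26)}$ acts linearly on $\mathcal C$. The projective lines are the sets $\{X\,|\,\langle\ell,X\rangle=0\}$, with $\ell\in\mathcal C$. They form the dual plane, on which $G$ acts by the contragredient representation. On both planes, densities are identified equivariantly with functions on $\mathcal C$ which are homogeneous of degree $-12$.

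In the standard affine chart $q\mapsto X(q)$, with $q\in\mathbb O^2=\mathbb R^{16}$, the lines other than the line at infinity are real affine subspaces of dimension $8$. For such a line, $\langle\ell,X(q)\rangle$ is a positive multiple of the squared Euclidean distance from $q$ to the line. For the line at infinity, it is a positive constant. At a given point $q$, the map
\begin{equation}\label{jet}
[\ell]\longmapsto d_q\log\langle\ell,X(q)\rangle
\end{equation}
is a diffeomorphism from the set of lines missing $q$ onto the cotangent space.

The linear isotropy group is $\mathbb R_+^*\times\mathrm{Spin}(9,1)$. It splits the symmetric bilinear forms on $\mathbb R^{16}$ into two irreducible summands, of dimensions $10$ and $126$. We call the forms in the first summand \textit{Hermitian}, and we denote again by $B\mapsto B^Q$ the corresponding projection. Explicitly,
\begin{equation}\label{projection}
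(\xi\otimes\xi)^Q=\tfrac18\,|\xi|^2\,\Pi_\xi ,
\end{equation}
where $\Pi_\xi$ is the orthogonal projection onto the octonionic line through $0$ and $\xi$. In particular, $B^Q$ is positive definite whenever $B$ is.

The isotropy group acts transitively on positive definite Hermitian forms $h$. Hence, for every such $h$, formula \eqref{rankone} holds with $k=8$, for suitable covectors $\xi_0=\xi,\xi_1,\dots,\xi_7$ which are $h$-orthogonal and of equal length. Consequently Lemma \ref{cofactor} remains valid for the flat connection of the chart.

If $\psi$ is homogeneous of degree $-3$ on an open subcone of $\mathcal C$, we regard it as a function of $q$ and we set
\[
D\psi=(\Hess\psi)^Q .
\]
This is the octonionic Hessian of \cite{Ale08}. We view $D\psi$ as a Hermitian form with values in functions of degree $-3$.

\begin{lemma}\label{invariance}
The operator $D$ kills the functions $\psi_\ell=\langle\ell,\cdot\,\rangle^{-3}$ and commutes with the action of $G$. In particular, it is defined on all of $\OP$.
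\end{lemma}

\begin{proof}
In the chart, $\psi_\ell$ is either constant or a multiple of $|y|^{-6}$, where $y\in\mathbb R^8$ is the coordinate normal to the line. The normal space is an octonionic line, with orthogonal projection $\Pi$. By \eqref{projection},
\[
(\Hess|y|^{-6})^Q=\tfrac18\,(\Delta_y|y|^{-6})\,\Pi=0 .
\]
Let $\gamma\in G$. The operators $D$ and $\gamma^{-1}D\gamma$ have the same principal symbol, so their difference has order at most one. This difference kills all $\psi_\ell$. By \eqref{jet}, the $1$-jets of these functions span the space of $1$-jets at every point. Hence the difference vanishes.
\end{proof}

\begin{proposition}\label{data}
Every proper domain $\Omega\subset\OP$ carries a metric $g$, a measure $d\mu$ and an operator $u\mapsto A_u$ as above, which are invariant under the stabilizer of $\Omega$ in $G$.
\end{proposition}

\begin{proof}
The set $\Omega^*$ of lines missing $\Omega$ is compact, and it has nonempty interior because $\Omega$ is proper. Consider the following analog of the characteristic function of a convex cone:
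\[
\varphi(X)=\Bigl(\int_{\Omega^*}\langle\ell,X\rangle^{-12}\,d\ell\Bigr)^{1/4}
=\Bigl(\int_{\Omega^*}\psi_\ell(X)^4\,d\ell\Bigr)^{1/4}.
\]
This function is smooth and positive above $\Omega$, homogeneous of degree $-3$, and invariant under the stabilizer of $\Omega$. By differentiating twice and by using $D\psi_\ell=0$, we find
\[
g:=\varphi^{-1}D\varphi=3\,\bigl(\operatorname{Cov}(d\log\psi_\ell)\bigr)^Q ,
\]
where the covariance is taken with respect to the probability measure $\varphi^{-4}\psi_\ell^4\,d\ell$ on $\Omega^*$. This covariance is positive definite, by \eqref{jet}. Hence $g$ is a Hermitian Riemannian metric. Define
\[
Hu=\varphi^{-1}D(u\varphi)-ug=\bigl(\Hess u+2\,du\odot d\log\varphi\bigr)^Q ,
\qquad A_u=g^{-1}Hu ,
\]
where $\odot$ denotes the symmetric product, and
\[
d\mu=(\varphi^4\,dq)^{3/4}\bigl(\sqrt{\det g}\,dq\bigr)^{1/4}=\varphi^3(\det g)^{1/8}\,dq .
\]
These objects are invariant, by Lemma \ref{invariance} and because $\varphi^4$ is a density.

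It remains to check \eqref{trace} and \eqref{bochner}, which we may do in the chart. Let
\[
h_t=g+t\,(Hu+ug)\qquad\text{and}\qquad S_t=(\det h_t)^{1/8}h_t^{-1}.
\]
The field $\varphi h_t=D(\varphi+tu\varphi)$ is a Codazzi field for the flat connection. Lemma \ref{cofactor}, applied to this field, gives $\partial_i(\varphi S_t^{ij})=0$. Therefore
\[
\partial_i\bigl(\varphi^3S_t^{ij}\partial_jv\bigr)
=\varphi^3S_t^{ij}\bigl(\partial_i\partial_jv+2\,\partial_i\log\varphi\;\partial_jv\bigr)
=\varphi^3S_t^{ij}(Hv)_{ij}.
\]
After division by $\varphi^3(\det g)^{1/8}$, this is \eqref{family}. We deduce \eqref{trace} and \eqref{bochner} from it as in the proof of Proposition \ref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cayley}]
The group $\Gamma$ is finitely generated and linear. By Selberg's lemma, it has a torsion-free subgroup $\Gamma_0$ of finite index. The data of Proposition \ref{data} descend to the closed manifold $M=\Gamma_0\backslash\Omega$. The proofs in Sections \ref{SectionGap} and \ref{SectionIntegral} apply to $M$, with spectral gap $kn=16$. Thus $\pi_1(M)$ has property (T), and the eigenvalues of its complex representations are algebraic integers.

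Both properties pass to the quotient $\Gamma_0$ of $\pi_1(M)$. Property (T) then passes to $\Gamma$, in which $\Gamma_0$ has finite index. So does integrality, because every element of $\Gamma$ has a positive power in $\Gamma_0$. The finiteness assertion follows from integrality, as in the proof of Theorem \ref{integral}.
\end{proof}

\end{document}
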